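\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{thm-restate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\fO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CENT}{\mathtt{cent}}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\cost}{\mathtt{cost}}
\newcommand{\depth}{\mathtt{depth}}
\newcommand{\tp}{\mathtt{top}}
\newcommand{\Vis}{\mathtt{Vis}}
\newcommand{\eps}{\varepsilon}

\title{Sharper bounds for centroid trees, and search trees on trees\\ with vanishing additive error in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A search tree on a tree (STT) is a strategy for locating a vertex of a tree by vertex queries. Its cost is the expected number of queries under a given distribution. Berendsohn, Golinsky, Kaplan, and Kozma [ICALP 2023] showed that centroid trees, which they compute in $\fO(n\log n)$ time, cost at most twice the optimum, and at most $2-2^{-\Delta}$ times the optimum if the maximum degree is $\Delta$. They asked for the asymptotic ratio in terms of $\Delta$, and for a near-linear time algorithm with ratio below $2$.

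We strengthen their degree bound to $(2-2^{1-\Delta})\cdot\OPT+1$. We also show that the asymptotic ratio lies between $2-\frac{2}{K+1}$ and $2-\frac{2}{K+10}$, where $K=(2^{\lfloor\Delta/2\rfloor}-1)(2^{\lceil\Delta/2\rceil}-1)$. This determines it up to $\fO(4^{-\Delta})$.

For arbitrary trees and distributions, we remove the multiplicative loss altogether. We compute an STT of cost at most $\OPT+\eps$ in $\fO(n/\eps^7)$ time, and an STT of cost $\OPT+o(1)$ in $\fO(n)$ time. The known approximation schemes have multiplicative error and take more than cubic time.
\end{abstract}

\section{Introduction}\label{sec1}

Suppose that a target vertex is hidden in a tree $\TT$ with $n$ vertices. A query to a vertex $v$ either finds the target or reveals the component of $\TT-v$ that contains it. A search strategy is described by a \emph{search tree} on $\TT$ (an STT). Its root is a vertex $r$ of $\TT$, and the subtrees below $r$ are search trees on the components of $\TT-r$. If $\TT$ is a path, these are the usual binary search trees (BSTs).

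Given weights $w:V(\TT)\to\mathbb{R}_{\ge0}$ with total $m=w(\TT)$, the cost of a search tree $T$ is
\[
\cost_w(T)=\sum_{v}w(v)\cdot\depth_T(v),
\]
where the root has depth $1$. For $m=1$ this is the expected number of queries. The least possible cost is denoted by $\OPT(\TT,w)$.

\paragraph{Centroid trees.}
The most common strategy always queries a \emph{centroid} of the remaining tree, that is, a vertex that leaves no component with more than half of the remaining weight. The resulting search trees are the \emph{centroid trees}, and $\CENT(\TT,w)$ is the largest cost of such a tree. Berendsohn, Golinsky, Kaplan, and Kozma~\cite[Theorems 1.1 and 1.3]{BGKK} proved that
\begin{equation}\label{eq:old}
\CENT(\TT,w)\le 2\cdot\OPT(\TT,w)-m
\qquad\text{and}\qquad
\CENT(\TT,w)\le\Bigl(2-\frac1{2^\Delta}\Bigr)\cdot\OPT(\TT,w),
\end{equation}
where $\Delta$ is the maximum degree of $\TT$. The second inequality is their main result. It is tight, but their extremal instances have bounded optimum. They therefore also consider the \emph{asymptotic ratio}
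\[
\rho_\Delta=\lim_{s\to\infty}\ \sup\Bigl\{\frac{\CENT(\TT,w)}{\OPT(\TT,w)}\ :\ \TT\text{ has maximum degree}\le\Delta,\ w(\TT)=1,\ \OPT(\TT,w)\ge s\Bigr\}.
\]
They show that $2-4/2^\Delta\le\rho_\Delta\le2-1/2^\Delta$ and leave the gap as an open problem. To state our bounds, put
\[
K=K_\Delta=\bigl(2^{\lfloor\Delta/2\rfloor}-1\bigr)\bigl(2^{\lceil\Delta/2\rceil}-1\bigr).
\]

\begin{restatable}{theorem}{thmupper}\label{thm:upper}
Let $\Delta\ge2$, let $\TT$ be a tree of maximum degree at most $\Delta$, and let $m=w(\TT)$. Then
\begin{align*}
(i)\quad \CENT(\TT,w)&\le\Bigl(2-\frac{2}{2^\Delta}\Bigr)\cdot\OPT(\TT,w)+m,\\
(ii)\quad \CENT(\TT,w)&\le\Bigl(2-\frac{2}{K+10}\Bigr)\cdot\OPT(\TT,w)+4m.
\end{align*}
\end{restatable}

The average of (i) and the first inequality of~\eqref{eq:old} is exactly the second inequality of~\eqref{eq:old}. For $\Delta\ge3$, neither coefficient in (i) can be lowered on its own. Indeed, the instances of~\cite[Theorem 1.4(i)]{BGKK} have $m=1$, optimum at most $2^\Delta$, and centroid trees whose cost tends to $2^{\Delta+1}-1$. Part (ii) is almost matched by the following lower bound.

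\begin{restatable}{theorem}{thmlower}\label{thm:lower}
(i) For every $\Delta\ge3$ we have $\rho_\Delta\ge2-\frac{2}{K+1}$. (ii) Moreover, $\rho_3\ge\frac{41}{27}$.
\end{restatable}

Thus, for every $\Delta\ge3$, the ratio $\rho_\Delta$ lies strictly between the two earlier bounds, and
\[
\rho_\Delta=2-\frac{2}{2^\Delta}\Bigl(1+2^{-\lfloor\Delta/2\rfloor}+2^{-\lceil\Delta/2\rceil}\Bigr)+\fO(4^{-\Delta}).
\]

\paragraph{Computing almost optimal trees.}
The appeal of centroid trees is their speed. One of height $h$ can be built in $\fO(n\log h)$ time, which is optimal in a decision tree model~\cite[Theorems 1.5 and 1.6]{BGKK}. Better approximations have been much more expensive. The scheme of Berendsohn and Kozma~\cite{BK22} takes $\fO(n^{1+2/\eps})$ time for a factor of $1+\eps$. Berendsohn~\cite{Ber24} later gave a fully polynomial scheme, whose running time is still more than cubic in $n$ (see also the overview in~\cite{Szy26}). It is asked in~\cite{BGKK} whether any factor below $2$ can be reached in near-linear time. We show that linear time suffices even for an arbitrarily small \emph{additive} error.

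\begin{restatable}{theorem}{thmalg}\label{thm:alg}
Let $\TT$ be a tree on $n\ge2$ vertices and let $m=w(\TT)$. We can deterministically compute
\begin{enumerate}[(i)]
\item for every $\eps\in(0,1]$, a search tree of cost at most $\OPT(\TT,w)+\eps m$, in $\fO(n/\eps^7)$ time;
\item a search tree of cost at most $\OPT(\TT,w)+\fO(m/\log^c n)$, in $\fO(n)$ time, where $c>0$ is an absolute constant.
\end{enumerate}
\end{restatable}

Since $\OPT(\TT,w)\ge m$, the approximation ratios are at most $1+\eps$ and $1+o(1)$. No assumption is made on the degrees or on the spread of the weights. The model is a RAM with unit-cost arithmetic and comparisons on weights. Part (ii) also rounds weights to integers. In part (i) the weights steer the computation only through comparisons, so for fixed $\eps$ the algorithm is faster, in the worst case, than any such algorithm for centroid trees can be.

\paragraph{Structure of the paper.}
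Section~\ref{sec2} collects the tools we use. Section~\ref{sec3} proves Theorems~\ref{thm:upper} and~\ref{thm:lower}. Section~\ref{sec4} shows that some almost optimal search tree interacts with each cluster of a fixed decomposition of $\TT$ on only a few levels. Section~\ref{sec5} turns this into the algorithms of Theorem~\ref{thm:alg}. Sections~\ref{sec4} and~\ref{sec5} do not depend on Section~\ref{sec3}. Open questions are in Section~\ref{sec6}.

\paragraph{Related work.}
Optimal BSTs can be computed in $\fO(n^2)$ time~\cite{Knu71}, and weight-balanced ones in linear time~\cite{Meh77}. Levcopoulos, Lingas, and Sack~\cite{LLS89} approximate optimal BSTs within a factor of $1+\eps$ in linear time, and Larmore~\cite{Lar87} obtains additive error $o(1)$ in $\fO(n^{1.6})$ time. We are not aware of an earlier linear-time algorithm with arbitrarily small additive error, even for paths.

With uniform weights, the STT problem is the hub labeling problem on trees. In that setting the factor $2$ for centroids is due to Angelidakis, Makarychev, and Oparin~\cite{AMO17}, and the optimum can be found in polynomial time~\cite{Ang18}. Sadeh, Kaplan, and Zwick~\cite{SKZ25} study a linear programming relaxation of the weighted problem. For edge queries, see~\cite{CJLM11,Hog24}.

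Several of our ingredients are borrowed. The idea of following a centroid tree towards the root of an optimal tree comes from~\cite{BGKK}, and our lower bounds refine the recursive constructions given there. Describing a search tree by the labels visible from a vertex is standard in vertex ranking~\cite{Sch89}. Dynamic programs that are exponential in the height of the search tree appear in~\cite{CJLM11,Ang18,Ber24}. Our decomposition is a form of tree contraction~\cite{MR85}, close to top trees~\cite{AHLT05}. The main new step behind the algorithm is Theorem~\ref{thm:tame}, which lets us replace the height by a window of $\fO(\log(1/\eps))$ levels for a typical cluster.

\section{Preliminaries}\label{sec2}

Logarithms are binary, $V=V(\TT)$, and $[P]$ is $1$ if $P$ holds and $0$ otherwise. We identify a set $S\subseteq V$ with the forest it induces, and we write $\OPT(S,w)$ for the sum of the optima of its components. The subtree of a search tree $T$ rooted at $v$ is $T_v$. Its vertex set is connected in $\TT$, and $\cost_w(T)=\sum_v w(T_v)$. Distinct children of $v$ in $T$ lie in distinct components of $\TT-v$.

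We use three results from~\cite{BGKK}, numbered as in the arXiv version.

\begin{lemma}[{\cite[Lemma 2.1, Theorems 2.1 and 1.9]{BGKK}}]\label{lem:facts}
Let $T$ be a search tree on $\TT$.
\begin{enumerate}[(a)]
\item Every nonempty connected set $S$ contains a vertex $\tp(S)$ that is an ancestor in $T$ of all other vertices of $S$.
\item Every connected set has a search tree in which no vertex is deeper than in $T$.
\item If $T$ is optimal and $y$ is a child of $v$, then $w(T_y)\le\frac23w(T_v)$.
\end{enumerate}
\end{lemma}

By (b), if $S_1,\dots,S_k$ are disjoint subsets of $S$, then
\begin{equation}\label{eq:super}
\OPT(S_1,w)+\dots+\OPT(S_k,w)\le\OPT(S,w).
\end{equation}

\paragraph{Raising a weight.}
Let $\psi(x)=x\,(4+2\log(1/x))$. This function is increasing on $(0,1]$.

\begin{lemma}\label{lem:raise}
Suppose that the weight of one vertex of a tree is raised by $xW>0$, and that the new total weight is at most $W$. Then the optimum grows by at most $\psi(x)W$.
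\end{lemma}

\begin{proof}
Let $f(y)$ be the optimum when the weight is raised by $yW$, for $0\le y\le x$. It is a minimum of finitely many linear functions. At a point $y>0$ of differentiability, $f'(y)=Wk$, where $k$ is the depth of the vertex in an optimal tree. Lemma~\ref{lem:facts}(c) gives $yW\le(2/3)^{k-1}W$, so $k\le1+2\log(1/y)$. Finally, $\int_0^x(1+2\log(1/y))\,dy\le\psi(x)$.
\end{proof}

\paragraph{Clusters.}
The \emph{boundary} $\partial J$ of a set $J\subseteq V$ consists of the vertices outside $J$ that have a neighbor in $J$. The following decomposition is constructed in Appendix~\ref{appa}.

\begin{restatable}{lemma}{lemhier}\label{lem:hier}
In $\fO(n)$ time we can build a rooted tree of nonempty vertex sets, called \emph{clusters}, with root $V$ and the following properties.
\begin{enumerate}[(a)]
\item Every cluster $J$ has $|\partial J|\le2$, and $J$ is connected if $|\partial J|=2$.
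\item Every cluster $J$ has a \emph{center} $v$, and one of two cases holds. Either $\partial J=\{v\}$, and $J$ is the disjoint union of its two children, both with boundary $\{v\}$. Or $v\in J$, and $J-v$ is the disjoint union of the children of $J$. In the latter case the children are at most one cluster with boundary $\{v\}$ and, for each $b\in\partial J$ not adjacent to $v$, one cluster with boundary $\{v,b\}$.
\item If $I$ and $J$ are clusters and $J$ contains a vertex of $\partial I$, then $I\subsetneq J$.
\item Every cluster $J$ has an integer \emph{rank} $h(J)\ge1$, larger than the ranks of its children. At most $2nq^{h-1}$ clusters have rank $h$, where $q=14/15$.
\end{enumerate}
\end{restatable}

In particular, clusters of equal rank are disjoint, and the clusters containing a given vertex form a chain. Also, $J\cup\{b\}$ is connected for every $b\in\partial J$.

\section{Centroid trees under a degree bound}\label{sec3}

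Throughout this section, $x=2^{-\Delta}$.

\subsection{Upper bounds}

\thmupper*

Fix a centroid tree $C$ and an arbitrary search tree $T$ on $\TT$. Depths and tops refer to $T$. We cut $C$ into paths, according to the tops of its subtrees.

A \emph{cell} is a set $V(C_v)$, and $v$ is its \emph{pivot}. A cell is \emph{principal} if it is $V$ or if its top differs from the top of its parent cell. Let $X$ be a principal cell and $r=\tp(X)$. The cells inside $X$ that contain $r$ form a \emph{chain}
\[
X=S_0\supset S_1\supset\dots\supset S_d=V(C_r).
\]
Every cell is in the chain of exactly one principal cell. Put $S_i=\emptyset$ for $i>d$, and call $R_i=S_i-S_{i+1}$ the $i$-th \emph{layer} of $X$, for all $i\ge0$. A nonempty layer $R_i$ consists of the pivot of $S_i$ and of some principal cells. We call these the \emph{pivots} and the \emph{pieces} of $X$. Every vertex is a pivot of exactly one principal cell, and every principal cell other than $V$ is a piece of exactly one.

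Let $e_i=2^{-i}w(X)-w(S_i)$. Since $C$ is a centroid tree, $e_i\ge0$, every piece in $R_i$ weighs at most $2^{-i-1}w(X)$, and $w(R_i)\ge w(S_i)/2$. Hence
\begin{equation}\label{eq:layer}
e_i+p\cdot w(R_i)\ \ge\ e_i+\frac p2\,w(S_i)\ \ge\ \frac p2\,2^{-i}w(X)\qquad\text{for }0\le p\le2.
\end{equation}

The \emph{gap} of a piece $Y$ of $X$ is $\depth_T(\tp(Y))-\depth_T(r)-1\ge0$. For $y\in Y$ let $g_X(y)$ be this gap. For a pivot $y$ of $X$ let $g_X(y)=\depth_T(y)-\depth_T(r)$. The sum of $1+g_X(y)$ over the principal cells $X$ containing $y$ telescopes to $\depth_T(y)$. Therefore
\begin{equation}\label{eq:costs}
\cost_w(T)=M+G,\qquad \cost_w(C)=2M-\sum_X\sum_{i\ge0}e_i,
\end{equation}
where $M=\sum_Xw(X)$ and $G=\sum_X\sum_{y\in X}g_X(y)w(y)$, and $X$ ranges over the principal cells.

A piece is \emph{direct} if its gap is $0$. A principal cell is \emph{full} if each of its layers $R_0,\dots,R_{\Delta-1}$ contains a direct piece. It is \emph{blocked} if its top has a child in $T$ that lies outside the cell. The degree bound enters only through the next lemma.

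\begin{lemma}\label{lem:degree}
Let $X$ be a principal cell, and let $\nu$ be the sum of $2^{-i}$ over all $i\ge0$ such that $R_i$ contains no direct piece.
\begin{enumerate}[(a)]
\item If $X$ is blocked, then $X$ is not full and $\nu\ge4x$.
\item If $X$ is not full, then $\nu\ge3x$.
\item If $X$ is full, then it has exactly $\Delta$ direct pieces. If $j$ of them are blocked, then at most $j$ layers $R_i$ with $i\ge\Delta$ contain a piece of gap $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The tops of the direct pieces are distinct children of $r$ in $T$, and $r$ has at most $\Delta$ children. If $X$ is blocked, there are at most $\Delta-1$ direct pieces, so $\nu\ge\sum_{i\ge\Delta-1}2^{-i}=4x$. This proves (a). If $R_k$ has no direct piece for some $k<\Delta$, then $2-\nu\le\sum_{i=0}^{\Delta}2^{-i}-2^{-k}\le2-3x$. This proves (b).

If $X$ is full, the children of $r$ are exactly the tops of $\Delta$ direct pieces $Y_i\subseteq R_i$, for $0\le i<\Delta$. Let $Y$ be a piece of gap $1$ contained in $S_\Delta$. Then $\tp(Y)$ is a child of $\tp(Y_i)$ for some $i$, so $Y_i$ is blocked. The connected set $S_\Delta$ avoids $\tp(Y_i)$, so it contains at most one child of $\tp(Y_i)$. Different pieces $Y$ therefore block different pieces $Y_i$.
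\end{proof}

Part (c) describes a trade-off. A late piece can have gap $1$ only by blocking an early piece, which then has fewer direct pieces of its own. We account for this by passing a charge between a blocked cell and the cell of which it is a piece. Given $\mu,a,\lambda\ge0$, define the \emph{price} of $y\in X$ and the \emph{value} of $X$ by
\begin{align*}
\pi_X(y)&=\mu\, g_X(y)+a\,[y\text{ is a pivot of }X]+\lambda\,[y\text{ is in a blocked piece of }X],\\
F_X&=\sum_{i\ge0}e_i+\sum_{y\in X}\pi_X(y)w(y).
\end{align*}

\begin{lemma}\label{lem:price}
Suppose that for some $\sigma\ge0$, every principal cell $X$ satisfies
\begin{equation}\label{eq:local}
F_X\ge\bigl(\sigma+\lambda\,[X\text{ is blocked}]\bigr)\,w(X).
\end{equation}
Then $\cost_w(C)\le(2-\sigma)M+\mu G+am$.
\end{lemma}

\begin{proof}
Let $B$ be the sum of the weights of the blocked principal cells. All of them are pieces, since $V$ is not blocked. By~\eqref{eq:costs}, summing~\eqref{eq:local} over $X$ gives $2M-\cost_w(C)+\mu G+am+\lambda B\ge\sigma M+\lambda B$.
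\end{proof}

Inequality~\eqref{eq:local} is trivial if $w(X)=0$, so in checking it we scale to $w(X)=1$. The \emph{contribution} of the layer $R_i$ to $F_X$ is $e_i+\sum_{y\in R_i}\pi_X(y)w(y)\ge0$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}(i)]
Take $\mu=2-2x$, $a=1$, $\lambda=x$ and $\sigma=2x$. By Lemma~\ref{lem:price} and~\eqref{eq:costs}, it suffices to prove~\eqref{eq:local}. Note that $x\le\frac14$ and $\mu\ge\frac32$.

Suppose that all vertices of $R_i$ other than $r$ have price at least $p$, where $0\le p\le2$. Then $R_i$ contributes at least $\frac p2 2^{-i}$. For $i\ne d$ this is~\eqref{eq:layer}. For $i=d$ we have $R_d=S_d$ and $\pi_X(r)=1\ge p/2$, so the second inequality of~\eqref{eq:layer} applies.

Pivots other than $r$ have price at least $\mu+1\ge2$. We may thus take $p=\mu$ in each layer without a direct piece, and so $F_X\ge(1-x)\nu$. By Lemma~\ref{lem:degree}, this is at least $3x$ if $X$ is blocked, and at least $2x$ if $X$ is not full.

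Now let $X$ be full, with $j$ blocked direct pieces. In the layers with $i\ge\Delta$ we may take $p=2$, except in at most $j$ of them, where we take $p=\mu$. These layers together contribute at least $2x-jx^2$. In each of the $j$ layers with a blocked direct piece we may take $p=x$. Such a layer contributes at least $\frac x2\,2^{1-\Delta}=x^2$. Hence $F_X\ge2x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(ii)]
Let
\[
\beta=\min_{j\in\mathbb{Z}}\bigl(2^{-j}+(2^j-1)x\bigr)=2^{-\lfloor\Delta/2\rfloor}+2^{-\lceil\Delta/2\rceil}-x=1-xK,
\qquad \tau=\frac{\beta}{1+\beta}\le\frac12 .
\]
Take $\mu=2$, $a=4$, $\lambda=2x(1-\tau)$ and $\sigma=2x(1+\tau)$. Every vertex outside the direct pieces has price at least $2$, so $F_X\ge\nu$ by~\eqref{eq:layer}. Since $\sigma+\lambda=4x$ and $\sigma\le3x$, Lemma~\ref{lem:degree} gives~\eqref{eq:local} unless $X$ is full.

Let $X$ be full, with direct pieces $Y_i\subseteq R_i$ for $i<\Delta$, of which $j$ are blocked. Let $Z$ be the set of indices $i\ge\Delta$ such that $R_i$ has no piece of gap $1$. All vertices in these layers have price at least $4$. Thus
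\[
F_X\ \ge\ 2\Bigl(1-\sum_{i<\Delta}w(Y_i)\Bigr)+\lambda\sum_{Y_i\text{ blocked}}w(Y_i)+\sum_{i\in Z}\bigl(e_i+2w(R_i)\bigr).
\]
As $\lambda\le2$, each $w(Y_i)$ has a nonpositive coefficient, and we may replace it by its upper bound $2^{-i-1}$. By~\eqref{eq:layer} and Lemma~\ref{lem:degree}(c), the last sum is at least $\sum_{i\ge\Delta+j}2^{-i}$. We obtain
\[
F_X\ \ge\ 2x+\lambda(2^j-1)x+2x\cdot2^{-j}\ \ge\ 2x\bigl(1+(1-\tau)\beta\bigr)=\sigma .
\]

Lemma~\ref{lem:price} now gives $\cost_w(C)\le2\,\cost_w(T)+4m-\sigma M$. Since $M\ge\cost_w(C)/2$, it follows that
\[
\cost_w(C)\le\frac{2}{1+\sigma/2}\,\cost_w(T)+4m .
\]
Finally, $2^\Delta\beta^2\le2^\Delta\bigl(2^{-\lfloor\Delta/2\rfloor}+2^{-\lceil\Delta/2\rceil}\bigr)^2\le\frac92$, so
\[
\frac2\sigma=2^\Delta\,\frac{1+\beta}{1+2\beta}\le2^\Delta(1-\beta+2\beta^2)\le K+9 .
\]
Hence $\frac{2}{1+\sigma/2}\le2-\frac{2}{K+10}$.
\end{proof}

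\subsection{Lower bounds}

\thmlower*

Suppose that we subdivide edges of a tree, or attach subtrees to it, using only vertices of weight $0$. Every search tree then extends to the larger tree at the same cost, by querying the new vertices last, and a centroid tree extends to a centroid tree. We use this without further mention. A \emph{leaf} is a vertex of degree at most $1$.

\paragraph{Part (i).}
Fix $j=\lceil\Delta/2\rceil\le\Delta-1$ and an integer $N>\Delta$. For $t\ge0$ and each \emph{type} $k\in\{\Delta-1,\Delta\}$, we define a weighted tree $\TT^k_t$ of total weight $1$. It has a distinguished vertex, its \emph{hub}, of degree at most $k$. The tree $\TT_0^k$ is a single vertex.

For $t>0$, call an index $i\in\{1,\dots,N\}$ \emph{linked} if $k-j<i\le N-j$. Let $\A_i$ be a copy of $\TT_{t-1}^{\Delta-1}$ if $i$ is linked, and of $\TT_{t-1}^{\Delta}$ otherwise. Scale $\A_i$ to weight $2^{-i}$ for $i<N$, and $\A_N$ to weight $2^{1-N}$. Add a new hub $r$ of weight $0$, and one edge for each $i$:
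\begin{itemize}
\item if $i$ is linked, join the hub of $\A_i$ to a leaf of $\A_{i+j}$;
\item otherwise, join a leaf of $\A_i$ to $r$.
\end{itemize}
Subdivide the $i$-th edge by a vertex $v_i$ of weight $0$.

Exactly $k$ indices are not linked, so $r$ has degree $k\ge2$. Each copy receives at most two new edges. A hub that is not a leaf receives one only if its type is $\Delta-1$. Hence the maximum degree is at most $\Delta$.

\begin{lemma}\label{lem:spiral}
For all $t\ge0$,
\begin{enumerate}[(a)]
\item $\TT_t^k$ has a centroid tree of cost $1+t\,(2-2^{2-N})$, for both types $k$;
\item $\TT_t^\Delta$ has a search tree of cost at most $1+t\,(1+1/K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Query $v_1,\dots,v_{N-1}$ in this order and recurse in the copies. When $v_i$ is queried, the remaining tree contains $\A_i,\dots,\A_N$ and has weight $2^{1-i}$. The query splits off $\A_i$, which is exactly half of that weight. These queries cost $\sum_{i<N}2^{1-i}=2-2^{2-N}$, and (a) follows by induction.

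(b) For both types we define a search tree rooted at the hub. Ignore the subdividing vertices. The components left by $r$ are the copies $\A_1,\dots,\A_{k-j}$ and the $j$ strings $\A_i,\A_{i+j},\A_{i+2j},\dots$ with $k-j<i\le k$. In each copy use the recursively defined search tree. In a string, the hub of $\A_i$ separates the rest of $\A_i$ from all later copies. We may therefore make the hub of $\A_{i+j}$ an additional child of the hub of $\A_i$, and so on along the string.

The vertices of $\A_i$ then have $1+|\{l\ge0:k+lj<i\}|$ ancestors outside $\A_i$. The copies with index above $k+lj$ weigh at most $2^{-k-lj}$ in total. So one level of the recursion costs at most $1+2^{-k}/(1-2^{-j})$ per unit of weight.

Let $p_s$ be the total weight of the copies of type $\Delta-1$ at recursion depth $s$ in $\TT_t^\Delta$. The linked copies carry at most a fraction $2^{j-k}$ of the weight of a tree of type $k$. Thus $p_0=0$ and
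\[
p_{s+1}\le2^{j-\Delta}(1-p_s)+2^{j-\Delta+1}p_s=2^{j-\Delta}(1+p_s).
\]
By induction, $1+p_s\le1/(1-2^{j-\Delta})$. The cost of recursion level $s$ is therefore at most
\[
1+\frac{2^{-\Delta}(1+p_s)}{1-2^{-j}}\ \le\ 1+\frac1{(2^j-1)(2^{\Delta-j}-1)}\ =\ 1+\frac1K .
\]
There are $t$ levels, and the single vertices at the bottom add $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
By Lemma~\ref{lem:spiral}(a) and~\eqref{eq:old}, the optimum of $\TT_t^\Delta$ tends to infinity with $t$. Hence $\rho_\Delta\ge(2-2^{2-N})/(1+1/K)$. Now let $N\to\infty$.
\end{proof}

\paragraph{Part (ii).}
For $\Delta=3$, part (i) only recovers the bound $\frac32$ of~\cite{BGKK}. A different pattern does better.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
Take a path $a_0z_1a_1z_2a_2z_3a_3z_4a_4z_5a_5$ and attach a leaf $b_i$ to each $z_i$. The $z_i$ have weight $0$. In units of $\frac1{32}$, the weights of $a_0,\dots,a_5$ are $1,1,1,1,2,2$, and those of $b_1,\dots,b_5$ are $1,4,1,16,2$.

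Cut the edges $z_4b_4$, $a_2z_3$, $z_2b_2$, $a_4z_5$, $z_1a_1$, $z_4a_4$ in this order. Each cut halves the weight of its component. Afterwards, every component has one vertex of positive weight, or two of equal weight, which we separate by one more cut. The weighted average number of cuts that isolate a vertex from the other positive-weight vertices is $(16\cdot1+4\cdot3+6\cdot4+6\cdot5)/32=82/32$.

Alternatively, query $z_4$, then $z_2$ or $z_5$, then $z_1$ or $z_3$. This isolates the same vertices after $(16\cdot1+10\cdot2+6\cdot3)/32=54/32$ queries on average.

Let $\TT_0$ be a single vertex of weight $1$. To obtain $\TT_t$, subdivide every edge of the pattern by a vertex of weight $0$. Then replace each vertex of positive weight by a copy of $\TT_{t-1}$ scaled to that weight, and attach its at most two edges to a leaf of the copy. The maximum degree is $3$, and the cuts become centroid queries. So $\TT_t$ has a centroid tree of cost $1+82t/32$ and a search tree of cost $1+54t/32$. As in part (i), $\rho_3\ge82/54=41/27$.
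\end{proof}

\section{Almost optimal trees with short windows}\label{sec4}

We now return to arbitrary degrees. In this section we assume that all weights are positive and that $w(\TT)\le2n$. Fix the clusters of Lemma~\ref{lem:hier}, a small parameter $\delta>0$, and $\gamma=0.67$. The \emph{window} $L_J$ of a cluster $J$ is the least integer such that
\begin{equation}\label{eq:window}
\gamma^{-L_J}\ \ge\ \frac{c_0}{\delta}\Bigl(h(J)\cdot\bigl\lceil\log(2+w(J)/\delta)\bigr\rceil\Bigr)^3 ,
\end{equation}
where $c_0$ is a sufficiently large absolute constant. Note that $L_I\le L_J$ if $I\subseteq J$.

\begin{definition}
A search tree $T$ is \emph{tame} if $\depth_T(b)\le\depth_T(y)+L_J$ for every cluster $J$, every $y\in J$ and every $b\in\partial J$.
\end{definition}

\begin{theorem}\label{thm:tame}
There is an absolute constant $\delta_0>0$ such that for all $\delta\le\delta_0$, some tame search tree has cost at most $\OPT(\TT,w)+\fO(\delta\log(1/\delta)\,n)$.
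\end{theorem}

We build this tree from the top down. The construction only proves existence, and need not be efficient. When the search first enters a cluster, we put a little artificial weight on its boundary. All our queries are balanced, so this forces the boundary to be queried soon. To keep the total error additive, the relative amount of artificial weight must be smaller in heavier subproblems. A cluster of small weight cannot afford the long window that would result, so we avoid entering it from a heavy subproblem.

\paragraph{The construction.}
A step receives a connected set $S$ and current weights $u\ge w$ on $S$. Initially $S=V$ and $u=w$. Put
\[
W=u(S),\qquad \theta=\theta(W)=\frac{\delta}{\log^3(2+W)}\le\delta .
\]
A cluster $I$ is \emph{light} if $I\subseteq S$ and $u(I)\le\theta W$.
\begin{enumerate}
\item Choose a root $v\in S$ by Lemma~\ref{lem:root} below.
\item For every cluster $J$ with $v\in J\subseteq S$ and every $b\in\partial J\cap S$, raise $u(b)$ by $\theta W/(4h(J)^2)$. Call the new weights $u'$.
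\item Recurse on the components of $S-v$ with the weights $u'$.
\end{enumerate}
We assume $\delta\le1/600$, so that $\frac23+2\theta\le\gamma$.

\begin{lemma}\label{lem:root}
There is a vertex $v\in S$ that lies in no light cluster, such that every component of $S-v$ has $u$-weight at most $(\frac23+\theta)W$, and
\[
W+\OPT(S-v,u)\le\OPT(S,u)+(\theta+\psi(\theta))W .
\]
\end{lemma}

\begin{proof}
All optima in this proof refer to $u$. Let $r$ be the root of an optimal tree on $S$. Then $\OPT(S)=W+\OPT(S-r)$, and the components of $S-r$ weigh at most $\frac23W$ by Lemma~\ref{lem:facts}(c). If $r$ lies in no light cluster, take $v=r$.

Otherwise, let $I$ be the largest light cluster containing $r$. Every component of $S-I$ contains a vertex of $\partial I$ and weighs at most $\frac23W$. Their total weight is at least $(1-\theta)W>\frac23W$. Hence there are exactly two components $A\ni a$ and $B\ni b$, where $\partial I=\{a,b\}$, and $I$ is connected. Take $v=a$.

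By Lemma~\ref{lem:hier}(c), a cluster containing $a$ strictly contains $I$, so it is not light. The components of $S-a$ are $I\cup B$ and those of $A-a$. Each weighs at most $(\frac23+\theta)W$.

To search $I\cup B$, take an optimal tree on $B$ with the weight of $b$ raised by $u(I)$, and attach an optimal tree on $I$ below $b$. Lemma~\ref{lem:raise} gives
\[
\OPT(I\cup B)\le\OPT(B)+\psi(\theta)W+\OPT(I).
\]
Querying $r$ first shows that $\OPT(I)\le\theta W+\OPT(I-r)$. The sets $A-a$, $B$ and $I-r$ are disjoint subsets of $S-r$. So by~\eqref{eq:super},
\[
\OPT(S-a)=\OPT(A-a)+\OPT(I\cup B)\le\OPT(S-r)+(\theta+\psi(\theta))W .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:step}
A step adds at most $\theta W$ to the total weight, and every component of $S-v$ has $u'$-weight at most $\gamma W$. Moreover,
\[
W+\OPT(S-v,u')\le\OPT(S,u)+\fO\bigl(\delta\log(1/\delta)\bigr)\cdot\frac{W}{\log^2(2+W)} .
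\]
\end{lemma}

\begin{proof}
The clusters containing $v$ have distinct ranks and at most two boundary vertices each. The added weight is thus at most $\sum_{h\ge1}2\theta W/(4h^2)\le\theta W$, and the components weigh at most $(\frac23+2\theta)W\le\gamma W$. Applying Lemma~\ref{lem:raise} to one raise at a time, we get
\[
\OPT(S-v,u')-\OPT(S-v,u)\le\sum_{h\ge1}2\,\psi\Bigl(\frac{\theta}{4h^2}\Bigr)W=\fO\bigl(\theta\log(1/\theta)\bigr)W .
\]
Now use Lemma~\ref{lem:root} and $\theta\log(1/\theta)=\fO\bigl(\delta\log(1/\delta)/\log^2(2+W)\bigr)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Let $T$ be the constructed tree, and let $W_v$ be the value of $W$ in the step that chooses $v$.

\emph{Cost.} We have $\cost_w(T)\le\sum_vW_v$. The inequalities of Lemma~\ref{lem:step} telescope to
\[
\sum_vW_v\le\OPT(\TT,w)+\fO\bigl(\delta\log(1/\delta)\bigr)\,Q,
\qquad\text{where }Q=\sum_v\frac{W_v}{\log^2(2+W_v)} .
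\]
We show that $Q=\fO(n)$. Let $u^*(y)$ be the weight of $y$ at the time it is chosen as a root. Then $W_v\le u^*(T_v)$, and $u^*(V)\le2n+\delta Q$ by Lemma~\ref{lem:step}.

The terms of $Q$ with $W_v\le1$ sum to at most $n$. The values $W_v$ decrease by a factor of at least $1/\gamma$ along each edge of $T$. The remaining terms therefore sum to at most
\[
\sum_{y}u^*(y)\sum_{v:\ y\in T_v,\ W_v>1}\frac1{\log^2(2+W_v)}\ \le\ c_1u^*(V),
\qquad c_1=\sum_{i\ge0}\frac1{\log^2(2+\gamma^{-i})}<\infty .
\]
So $Q\le n+c_1(2n+\delta Q)$, which gives $Q=\fO(n)$ for $\delta\le1/(2c_1)$.

\emph{Tameness.} Let $b\in\partial J$, and let $v$ be the top in $T$ of the connected set $J\cup\{b\}$. If $v=b$ there is nothing to prove. Otherwise $v$ has the least depth in $J$. Consider the step that chooses $v$. In it $J\cup\{b\}\subseteq S$, and $J$ is not light, so $u(J)>\theta W$.

We claim that $u(J)=w(J)$. Suppose that a vertex of $J$ had been raised earlier. It would lie on the boundary of a cluster $I$ containing a proper ancestor of $v$. But Lemma~\ref{lem:hier}(c) gives $I\subseteq J\subseteq S$, and $S$ contains no such ancestor.

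Hence $W/\log^3(2+W)<w(J)/\delta$, which implies $\log(2+W)=\fO(\log(2+w(J)/\delta))$. After this step, $b$ has weight at least $\theta W/(4h(J)^2)$. If $b$ lies $k$ levels below $v$, this weight is at most $W_b\le\gamma^kW$. Therefore
\[
\gamma^{-k}\le\frac{4h(J)^2\log^3(2+W)}{\delta},
\]
and $k\le L_J$ by~\eqref{eq:window}, if $c_0$ is large enough.
\end{proof}

\section{Computing almost optimal trees}\label{sec5}

We give a dynamic program over the clusters, whose result is at least as good as every tame tree.

\subsection{Labelings and profiles}

A labeling $d$ of a tree $\HH$ by nonnegative integers is \emph{valid} if the path between any two vertices with equal labels contains a smaller label. The depths in a search tree form a valid labeling, by Lemma~\ref{lem:facts}(a). Conversely, under a valid labeling each connected set has a unique vertex of least label. Choosing this vertex as the root, recursively, yields a search tree in which labels increase downwards.

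For a vertex $z$, let $\Vis_\HH(z)$ be the set of labels $d(y)$ such that all other vertices on the path from $y$ to $z$ have larger labels than $y$. The largest element of $\Vis_\HH(z)$ is $d(z)$.

\begin{lemma}\label{lem:glue}
Let $\HH$ be the union of subtrees $\HH_1,\dots,\HH_k$ that contain a vertex $v$ and are otherwise disjoint. Let $d$ be valid on each $\HH_i$. Then $d$ is valid on $\HH$ if and only if the sets $\Vis_{\HH_i}(v)-\{d(v)\}$ are pairwise disjoint. Moreover, for $z$ in $\HH_1$, the set $\Vis_\HH(z)$ consists of $\Vis_{\HH_1}(z)$ and of those labels in $\bigcup_{i>1}\Vis_{\HH_i}(v)$ that are smaller than every label on the path from $z$ to $v$.
\end{lemma}

\begin{proof}
A violation of validity is a pair $y\in\HH_i-v$, $y'\in\HH_{i'}-v$, where $i\ne i'$, with a common label $\ell$ and no smaller label between them. By validity within $\HH_i$ and $\HH_{i'}$, all labels between them then exceed $\ell$. Such a pair exists exactly when some $\ell\ne d(v)$ lies in both $\Vis_{\HH_i}(v)$ and $\Vis_{\HH_{i'}}(v)$. The second statement follows by splitting paths at $v$.
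\end{proof}

For a cluster $J$, let $\bar J$ be the tree induced by $J\cup\partial J$. Its \emph{terminals} are the vertices of $\partial J$. Let $v$ be the center of $J$. The \emph{parts} of $J$ are the trees $\bar I$ for its children $I$, and the edges $vb$ with $b\in\partial J$. Both ends of such an edge are its terminals. By Lemma~\ref{lem:hier}(b), there are at most three parts, and at most two of them have a terminal other than $v$. They all contain $v$, are otherwise disjoint, and have union $\bar J$.

The \emph{profile} of a labeled tree with terminals lists $\Vis(z)$ for each terminal $z$. If there are two terminals, it also lists the least label on the path between them. Suppose that the parts of $J$ carry valid labelings that agree at $v$. By Lemma~\ref{lem:glue}, their profiles determine whether the union is valid, and they determine its profile.

An \emph{admissible} labeling for $J$ is a valid labeling $d$ of $\bar J$ with $d\ge2$ on $J$ and $d\le L_J+2$ on $\partial J$. Its \emph{cost} is $\sum_{y\in J}w(y)d(y)$. Its profile uses only the labels $0,\dots,L_J+2$, so there are $\fO(L_J4^{L_J})$ possible profiles.

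A \emph{stretch} of an admissible labeling by $s\ge0$ adds $s$ to all labels that are at least $2$. It replaces the labels $0$ and $1$, as far as they occur, by labels in $\{0,\dots,s+1\}$, preserving their strict order. A stretch preserves validity, relabels the profile in the same way, and adds $s\cdot w(J)$ to the cost. The labels $0$ and $1$ occur only at terminals, so the possible stretches can be read off from the profile.

\subsection{The dynamic program}

We process the clusters bottom-up. The \emph{table} of a cluster $J$ holds at most one admissible labeling for each profile. A labeling is represented by its cost and by the choices that produced it. Let $v$ be the center of $J$.
\begin{enumerate}
\item List \emph{candidates} for each part. For a part $\bar I$, take all stretches by $s\le L_J+1$ of the entries in the table of $I$. For an edge, take all pairs of distinct labels, at cost $0$. In both cases allow only terminal labels up to $L_J+2$, and require that $v$ has label at least $2$ if $v\in J$. Keep a cheapest candidate for each profile.
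\item Enumerate all choices of one candidate per part that agree at $v$ and satisfy the condition of Lemma~\ref{lem:glue}. Each gives an admissible labeling $d$ for $J$. Its cost is the sum of the costs of the candidates, plus $w(v)d(v)$ if $v\in J$. Keep a cheapest one for each profile.
\end{enumerate}
The cluster $V$ has only the empty profile. We output the search tree defined by its entry.

\begin{lemma}\label{lem:correct}
If $T$ is a tame search tree, then the algorithm outputs a search tree of cost at most $\cost_w(T)$.
\end{lemma}

\begin{proof}
Let $t_J$ be the least depth in $T$ of a vertex of $J$. Define a labeling $d_J$ of $\bar J$ by replacing each depth $t\ge t_J$ by $t-t_J+2$. At most two smaller depths occur, on $\partial J$. Replace them in increasing order by $0$ and $1$. As $T$ is tame, $d_J$ is admissible. We prove by induction that the table of $J$ has an entry with the profile of $d_J$ and at most its cost.

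First, all terminals of all parts of $J$ have depth at most $t_J+L_J$. For the vertices of $\partial J$ this is tameness. For a center $v\in J$, either $\depth_T(v)=t_J$, or $t_J=t_I$ for a child $I$. In the latter case $v\in\partial I$ gives $\depth_T(v)\le t_J+L_I\le t_J+L_J$.

Second, $0\le t_I-t_J\le L_J+1$ for every child $I$. This is clear if $t_I=1$. Otherwise let $p$ be the parent in $T$ of a vertex of $I$ with depth $t_I$. The connected set $V(T_p)$ meets $I$ and contains $p\notin I$, so it contains some $b\in\partial I$. Hence $t_I-1\le\depth_T(b)\le t_J+L_J$.

The restriction of $d_J$ to $\bar I$ is a stretch of $d_I$ by $t_I-t_J$, and the two bounds show that step 1 allows this stretch. Apply it to the entry of $I$ given by the induction hypothesis. We see that every part has a candidate with the same profile as the restriction of $d_J$, and with no larger cost. For the edge parts this is immediate. Step 2 combines these candidates, which completes the induction.

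Finally, $d_V=\depth_T+1$. So the entry of $V$ is a valid labeling $d\ge2$ of cost at most $\cost_w(T)+w(\TT)$. In its search tree, every vertex $y$ has depth at most $d(y)-1$.
\end{proof}

\begin{lemma}\label{lem:time}
The table of $J$ can be computed from those of its children in $16^{L_J}L_J^{\fO(1)}$ time. Given all tables, the output can be built in $\fO(n+L_V\log n)$ time.
\end{lemma}

\begin{proof}
Write $L=L_J$. Step 1 tries $\fO(L^3)$ stretches on each of $\fO(L4^L)$ entries. In step 2, there are $\fO(L^3)$ choices for $d(v)$ and the least labels on the terminal paths. Each label other than $d(v)$ is visible from $v$ in at most one of the at most three parts, which leaves $\fO(4^L)$ choices for the sets $\Vis(v)$. The at most two other terminals account for another $\fO(4^L)$ choices. Each combination is looked up and evaluated in $L^{\fO(1)}$ time.

To build the output, follow the stored choices from the root down. Every vertex $y$ is the center of the smallest cluster containing it. Its final label is its label there, plus the sum of the stretches above. This takes constant time per cluster. Ranks are $\fO(\log n)$, so the labels are $\fO(L_V\log n)$ and can be bucket sorted.

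Now insert the vertices in order of decreasing label, maintaining the components of the inserted set. When $y$ is inserted, the roots of the search trees of the adjacent components become its children. All unions follow edges of $\TT$, so the algorithm of Gabow and Tarjan~\cite{GT85} performs the $\fO(n)$ union and find operations in $\fO(n)$ time.
\end{proof}

\subsection{Total running time}

\thmalg*

We may assume $m>0$, and we scale the weights so that $m=n$.

\begin{proof}[Proof of Theorem~\ref{thm:alg}(i)]
Add $\eps/(2n)$ to every weight. The weights are now positive, their total is at most $2n$, and the cost of each search tree has grown by at most $\eps n/2$. Choose $\delta=\Theta(\eps/\log(2/\eps))$ so that the error in Theorem~\ref{thm:tame} is at most $\eps n/2$. By Lemma~\ref{lem:correct}, the dynamic program returns a tree within $\eps n$ of the optimum for the original weights.

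The cluster weights are computed bottom-up, and each $L_J$ by repeated multiplication. Since $\log16/\log(1/\gamma)<6.93$, Lemma~\ref{lem:time} and~\eqref{eq:window} bound the time spent on $J$ by
\begin{equation}\label{eq:percluster}
\fO\Bigl(\delta^{-6.93}\,h(J)^{21}\log^{21}(2+w(J)/\delta)\Bigr)
\ \subseteq\ \fO\Bigl(\eps^{-7}\,h(J)^{21}\sqrt{1+w(J)}\Bigr).
\end{equation}
The $N_h\le2nq^{h-1}$ clusters of rank $h$ are disjoint. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:perrank}
\sum_{J:\ h(J)=h}\sqrt{1+w(J)}\le\sqrt{N_h(N_h+2n)}=\fO(nq^{h/2}).
\end{equation}
The series $\sum_hh^{21}q^{h/2}$ converges, so all tables take $\fO(n/\eps^7)$ time. As $L_V=\fO(\log(2/\eps)+\log\log n)$, this also covers building the output.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}(ii)]
We let identical small clusters share a table. We may assume that $n$ is large. Put $k=\lceil\log n\rceil^2$ and replace each weight $w(y)$ by $(\lfloor kw(y)\rfloor+1)/k$. The new weights are positive and have total at most $2n$. By $n$ applications of Lemma~\ref{lem:raise} with $W=2n$, the optimum grows by at most $2n^2\,\psi(1/(2nk))=\fO(n/\log n)$. Run the dynamic program with $\eps=\log^{-c}n$ and $\delta$ as in part (i). The error is then as claimed, for any fixed $c\in(0,1]$.

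Let $h_0=\lfloor\frac14\log\log n\rfloor$. Call a cluster \emph{small} if its rank is at most $h_0$ and its weight is at most $\log n$. All descendants of a small cluster are small, and it has at most $3^{h_0}\le\sqrt{\log n}$ of them, counting itself.

Order each boundary arbitrarily. For a small cluster, record its rank, the way in which its terminals and those of its parts are identified, and the weight of its center if the center lies in the cluster. This takes $\fO(\log\log n)$ bits. The \emph{code} of a small cluster is its record followed by the codes of its children. It has $\fO(\sqrt{\log n}\,\log\log n)$ bits, so it is computed in constant time from the codes of the children.

The code determines the table, provided that entries refer to the entries of the children by profile. We compute a table only when its code first occurs, and keep the tables in an array indexed by codes. There are $n^{o(1)}$ codes, and each table takes polylogarithmic time by~\eqref{eq:percluster}. The small clusters thus take $\fO(n)$ time.

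For a cluster of weight above $\log n$ we have $\sqrt{1+w(J)}=\fO(w(J)/\sqrt{\log n})$. By~\eqref{eq:percluster} and~\eqref{eq:perrank}, the clusters that are not small take total time
\[
\fO\Bigl(\eps^{-7}n\Bigl(\sum_{h>h_0}h^{21}q^{h/2}+\frac{h_0^{22}}{\sqrt{\log n}}\Bigr)\Bigr)=\fO\bigl(\eps^{-7}n\log^{-c'}n\bigr)
\]
for an absolute constant $c'\in(0,1)$. With $c=c'/7$ this is $\fO(n)$.
\end{proof}

\section{Conclusions}\label{sec6}

We have shown that linear time suffices to come within $o(1)$ expected queries of the optimal search tree, for every tree and every distribution. We did not optimize the constants, and the algorithm is not practical as it stands. It would be interesting to reduce the exponent of $1/\eps$, or to find a rule as simple as the centroid rule with a ratio below $2$. The complexity of computing an exact optimum is not addressed here.

For centroid trees, we reduced the uncertainty in $\rho_\Delta$ from order $2^{-\Delta}$ to order $4^{-\Delta}$. We have not determined its exact value for any $\Delta\ge3$. Theorem~\ref{thm:lower}(ii) shows that the formula $2-2/(K+1)$ is not exact at $\Delta=3$. For this one degree, the classical entropy argument (as in~\cite{Meh77}) gives an upper bound of $\log 3$, which is better than Theorem~\ref{thm:upper}. Locating $\rho_3$ between $41/27\approx1.519$ and $\log3\approx1.585$ is the first open case.

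\appendix

\section{Building the clusters}\label{appa}

\lemhier*

\begin{proof}
We contract $\TT$ in rounds, maintaining a tree $\mathcal S$ on the vertices that have not been eliminated. Each edge $ab$ of $\mathcal S$ is an edge of $\TT$, or it stands for a connected cluster with boundary $\{a,b\}$. Each vertex $v$ of $\mathcal S$ also holds a list of \emph{pendant} clusters, with boundary $\{v\}$. These current clusters partition the eliminated vertices. Initially $\mathcal S=\TT$ and all lists are empty.

A vertex is \emph{eligible} if it has degree at most $2$ in $\mathcal S$ and holds at most one pendant cluster. Round $h$ performs the following operations, all chosen from the state at the start of the round. Each creates a cluster of rank $h$ with center $v$.
\begin{itemize}
\item At every vertex $v$, pair up the pendant clusters, leaving at most one unpaired. Replace each pair by its union.
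\item Using a $2$-coloring of $\mathcal S$, choose an independent set containing at least half of the eligible vertices. Eliminate each chosen vertex $v$, by merging it with its pendant cluster and the clusters of its incident edges, where these exist. If $v$ had two neighbors in $\mathcal S$, the new cluster becomes an edge between them. If it had one, the new cluster becomes pendant at that neighbor. If it had none, the new cluster is $V$ and we stop.
\end{itemize}

Properties (a) and (b) hold by construction. For (c), let $b\in\partial I$. Until $b$ is eliminated, it remains on the boundary of the current cluster containing $I$. When $b$ is eliminated, that cluster is merged with $b$. So every cluster containing $b$ contains $I$.

For (d), suppose that a round starts with $s\ge1$ vertices and $p$ pendant clusters, and put $\Phi=2s+p$. Every operation lowers $\Phi$ by at least $1$. Let $p'$ be the number of pendant clusters at vertices that hold at least two, so that $p\le p'+s$. The round makes $k_1\ge p'/3$ pairings. At least $s/2$ vertices have degree at most $2$, and at most $p'/2$ of them are not eligible. Hence the round makes $k_2\ge(s-p')/4$ eliminations. It follows that
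\[
\Phi\le3s+p'\le12k_2+4p'\le12(k_1+k_2).
\]
So each round lowers $\Phi$ to at most $q\Phi$, and $\Phi\le2nq^{h-1}$ at the start of round $h$. That round creates at most $\Phi$ clusters and takes $\fO(\Phi)$ time, if clusters are represented by pointers to their children. This proves (d) and the time bound.
\end{proof}

\end{document}
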